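\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks, citecolor=red]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{lem}{Lemma}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar{\partial}}

\begin{document}
\title{\textbf{Holomorphic torsion and higher K-energies on a K\"{a}hler class}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent ABSTRACT: We solve the extremal problem for the Ray--Singer
holomorphic torsion on a K\"{a}hler class of dimension $n\ge 2$. In
contrast with the theorem of Osgood, Phillips and Sarnak for curves,
there is never a maximum or a minimum. In fact the torsions of the
bundles $\Omega^p$ can be prescribed simultaneously, subject only to
Serre duality, by smooth metrics arbitrarily close to a given one in
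the H\"{o}lder norm of order $2n/(n+1)$. This exponent is sharp. We
prove the analogous statements, again with sharp exponents, for the
Bando--Mabuchi and Chen--Tian energies of index $k\ge2$.
\end{abstract}

\section{Introduction}
Let $(X,\omega)$ be a compact connected K\"{a}hler manifold of
dimension $n$. The metrics in $[\omega]$ are described by the
potentials
\[
\mathcal{K}:=\{\phi\in C^\infty(X,\mathbb{R})\;;\;
\omega_\phi:=\omega+\ddb\phi>0\}.
\]
Ray and Singer \cite{RS} attached the following spectral invariants
to each of them.
\begin{defn}
Let $\Box_{p,q}$ be the $\bar\partial$-Laplacian of $\omega_\phi$ on
$(p,q)$-forms, and let $\det'$ denote the zeta regularized product of
the nonzero eigenvalues. The (logarithmic) holomorphic torsion of
$\Omega^p$ is
\[
\tau_p(\omega_\phi)=\sum_{q=0}^n(-1)^q\,q\,\log{\det}'\Box_{p,q},
\qquad 0\le p\le n.
\]
\end{defn}
Serre duality gives $\tau_{n-p}=(-1)^{n+1}\tau_p$. So all the
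torsions are determined by the $\lceil n/2\rceil$ numbers $\tau_p$
with $0\le p<n/2$.

For $n=1$, the functional $\tau_0=-\log\det'\Box_{0,0}$ is bounded
below on $\mathcal{K}$, and the metrics of constant curvature attain
the minimum. This is the theorem of Osgood, Phillips and Sarnak
\cite{OPS}, due to Onofri \cite{On} for the sphere. The extremal
problem for the torsion asks whether anything of this kind holds for
$n\ge2$. Is $\tau_0$ bounded from one side on a K\"{a}hler class, and
does some canonical metric, such as the Fubini--Study metric, give an
extremum?

For $0<\alpha<2$, write $\|\cdot\|_\alpha$ for the
H\"{o}lder--Zygmund norm. It is the $C^{0,\alpha}$ norm if
$\alpha<1$, and the $C^{1,\alpha-1}$ norm if $\alpha>1$. For
$\eta,A>0$ put
\begin{align*}
\mathcal{U}_\alpha(\eta)&=\{\phi\in\mathcal{K}\;;\;
\|\omega_\phi-\omega\|_\alpha<\eta\},\\
\mathcal{B}_\alpha(A)&=\{\phi\in\mathcal{K}\;;\;
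\|\omega_\phi\|_\alpha\le A,\ \omega_\phi\ge A^{-1}\omega\}.
\end{align*}
Our main result answers both questions negatively, for every $X$ and
every class.
\begin{thm}\label{main}
Let $n\ge2$, $0<\alpha<2$ and $\eta,A>0$.
\begin{enumerate}
\item[\upshape(1)] If $\alpha\le\frac{2n}{n+1}$, the map
$\phi\mapsto(\tau_p(\omega_\phi))_{0\le p<n/2}$ sends
$\mathcal{U}_\alpha(\eta)$ onto $\mathbb{R}^{\lceil n/2\rceil}$.
\item[\upshape(2)] If $\alpha>\frac{2n}{n+1}$, every $\tau_p$ is
bounded on $\mathcal{B}_\alpha(A)$.
\item[\upshape(3)] In either case, if $p\ne n/2$, then
$\tau_p(\omega_\phi)-\tau_p(\omega)$ takes both signs on
$\mathcal{U}_\alpha(\eta)$.
\end{enumerate}
\end{thm}
Thus the torsions of the metrics in one class satisfy no identity and
no inequality beyond Serre duality. Since $\omega$ is arbitrary, no
metric is even a local extremum of $\tau_0$ in a $C^{1,\gamma}$
topology with $\gamma<1$.

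The same question arises for two families of functionals which extend
Mabuchi's K-energy. Their definitions are recalled in Section
\ref{secBC}. The higher K-energies $M_k$ of Bando and Mabuchi
\cite{BM} are critical where $c_k(\omega_\phi)\wedge\omega_\phi^{n-k}$
is a constant multiple of the volume form. The energies $E_k$ were
introduced by Chen and Tian \cite{CT} for the K\"{a}hler--Ricci flow.
Up to positive factors, $M_1$ and $E_0$ are the K-energy.
\begin{thm}\label{main2}
Let $2\le k\le n$, $0<\alpha<2$ and $\eta,A>0$. Take
\[
F=M_k,\quad\alpha_0=\frac{2(k-1)}{k+1},\qquad\mbox{or}\qquad
F=E_k,\quad\alpha_0=\frac{2k}{k+1}.
\]
If $\alpha\le\alpha_0$, then $F$ maps $\mathcal{U}_\alpha(\eta)$ onto
$\mathbb{R}$. If $\alpha>\alpha_0$, then $F$ is bounded on
$\mathcal{B}_\alpha(A)$. In either case $F-F(0)$ takes both signs on
$\mathcal{U}_\alpha(\eta)$.
\end{thm}

The variational study of $\tau_0$ on a K\"{a}hler class of higher
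dimension was undertaken by M\"{u}ller and Wendland \cite{MW}. They
investigated its critical points. They also obtained a global
extremum theorem for a twisted variant, whose critical points are the
metrics of constant scalar curvature. To our knowledge, the global
problem for $\tau_0$ itself had not been answered.

A metric of constant scalar curvature minimizes the K-energy (see
\cite{BB} and the references there). By Theorem \ref{main2}, this
fails for every $M_k$ with $k\ge2$. In particular it fails for $M_n$,
whose critical points are the metrics with harmonic top Chern form
studied in \cite{Pi}. In the anticanonical class of a
K\"{a}hler--Einstein Fano manifold, Song and Weinkove \cite{SW} proved
that $E_1$ is bounded below, and that each $E_k$ is bounded below on
metrics of nonnegative Ricci curvature. Rubinstein \cite{Ru} expressed
$E_k-E_0$ in that class through the Ricci potential, and studied how
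far the curvature condition can be relaxed. Theorem \ref{main2} shows
that for $k\ge2$ some restriction is needed in every K\"{a}hler class.

We outline the proof. By the anomaly formula of Bismut, Gillet and
Soul\'{e} \cite{BGS}, each $\tau_p$ is a Bott--Chern functional of
degree $n+1$ in the curvature. We add to the potential $n+1$ localized
plane waves whose frequencies sum to zero. Each wave changes the metric
by a matrix of rank one. The leading change of the functional is its
characteristic polynomial, polarized and evaluated on these matrices.
Matrices of rank one span all matrices, so we can make this term
nonzero, and the phase of one wave controls its sign. At the critical
exponent a single packet of waves produces a fixed gain, whereas a
lacunary sum of packets stays small. Brouwer's theorem then gives
surjectivity. Above the critical exponent, we integrate the first
variation along a path of smoothings.

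Oscillating test functions and lacunary sums are known tools for
finding the critical spaces of Jacobian and Hessian determinants. We
take them from Brezis--Nguyen \cite{BN} and Baer--Jerison \cite{BJ}.
The smoothing estimate in Lemma \ref{bound} is of the kind used by
Constantin, E and Titi \cite{CET} for Onsager's conjecture.

\section{Notations and preliminaries}
\subsection{Bott--Chern functionals}\label{secBC}
In local coordinates write
$\omega_\phi=\sqrt{-1}\sum H_{kj}\,dz^j\wedge d\bar z^k$, and let
\[
\Theta=\frac{\sqrt{-1}}{2\pi}\,\bar\partial(H^{-1}\partial H)
\]
be the normalized curvature of the holomorphic tangent bundle. Define
$c_k$ by $\det(1+tB)=\sum c_k(B)t^k$ for $n\times n$ matrices $B$.

By an \emph{invariant polynomial of degree $d$} we mean a real
polynomial $P$ in $c_1,\dots,c_n$ which is homogeneous of degree $d$ in
$B$. We write $P(B_1,\dots,B_d)$ for the symmetric multilinear form with
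$P(B,\dots,B)=P(B)$. Put $V=\int_X\omega^n$, and for $d\le n$ put
\[
\mu_P=\frac1V\int_XP(\Theta)\wedge\omega_\phi^{n-d}.
\]
This number is independent of $\phi$.

\begin{defn}
Let $1\le d\le n+1$, $m=n+1-d$ and $1\le k\le n$. The functionals $F_P$
and $M_k$ on $\mathcal{K}$ vanish at $0$, and along any smooth path
they satisfy
\begin{align}
\frac{d}{dt}F_P&=-\frac{d}{2\pi}\int_X
P(H^{-1}\dot H,\Theta,\dots,\Theta)\wedge\omega_\phi^{m}\nonumber\\
&\qquad+m\int_X\dot\phi\,\big(P(\Theta)\wedge\omega_\phi^{m-1}
-\mu_P\,\omega_\phi^n\big),\label{varF}\\
\frac{d}{dt}M_k&=-\frac1V\int_X\dot\phi\,
\big(c_k(\Theta)\wedge\omega_\phi^{n-k}-\mu_{c_k}\omega_\phi^n\big).
\label{varM}
\end{align}
The second integral in \eqref{varF} is omitted if $m=0$. The Chen--Tian
energies are $E_k=-(2\pi)^{k+1}V^{-1}F_{c_1^{k+1}}$, $0\le k\le n$.
\end{defn}

The existence of $M_k$ is proved in \cite{BM}. For $F_P$, recall from
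\cite{BC,Do} that the Bott--Chern form
\[
\tilde P(\phi)=-\frac{d}{2\pi}\int_0^1
P(H^{-1}\dot H,\Theta,\dots,\Theta)\,dt
\]
is independent of the path from $0$ to $\phi$, modulo
$\mathrm{Im}\,\partial+\mathrm{Im}\,\bar\partial$. It satisfies
$\ddb\tilde P(\phi)=P(\Theta_\phi)-P(\Theta_0)$. Differentiation and
integration by parts then show that
\[
\int_X\tilde P(\phi)\wedge\omega_\phi^m
+\sum_{j=0}^{m-1}\int_X\phi\,P(\Theta_0)\wedge\omega^j\wedge\omega_\phi^{m-1-j}
-\frac{m\mu_P}{n+1}\sum_{j=0}^n\int_X\phi\,\omega^j\wedge\omega_\phi^{n-j}
\]
satisfies \eqref{varF}. Neither $F_P$ nor $M_k$ changes when a constant
is added to $\phi$.

\subsection{The anomaly formula}
Define invariant polynomials $T_0,\dots,T_n$ of degree $n+1$, in terms
of the eigenvalues $x_1,\dots,x_n$, by
\begin{equation}\label{Tp}
\sum_{p=0}^nT_p\,y^p=\left[\prod_{i=1}^n
\frac{x_i(1+ye^{-x_i})}{1-e^{-x_i}}\right]_{n+1}.
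\end{equation}
The bracket denotes the part of degree $n+1$ in $x$. So $T_p$ is the
part of that degree in $\mathrm{Td}(TX)\,\mathrm{ch}(\Omega^p)$.

\begin{prop}[{\cite[Theorem 0.2]{BGS}}]\label{anomaly}
Give $TX$ and $\Omega^p$ the metrics induced by $\omega_\phi$. Let
$\|\cdot\|_{Q,\phi}$ be the resulting Quillen norm on the determinant of
$H^\bullet(X,\Omega^p)$. Then
\[
\log\frac{\|\cdot\|^2_{Q,\phi}}{\|\cdot\|^2_{Q,0}}
=\kappa_0\int_X\tilde T_p(\phi),
\]
where $\kappa_0$ is a nonzero constant fixed by the conventions.
\end{prop}

\begin{cor}\label{torsion}
There is a constant $\kappa\ne0$ such that, for all $p$ and $\phi$,
\[
\tau_p(\omega_\phi)-\tau_p(\omega)=\kappa\,F_{T_p}(\phi).
\]
\end{cor}
\begin{proof}
By definition, the logarithm of the Quillen norm is the logarithm of the
$L^2$ norm plus a fixed nonzero multiple of $\tau_p$. The Lefschetz
decomposition of harmonic forms is orthogonal. By the Hodge--Riemann
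relations, the $L^2$ product on each summand is a constant multiple of a
cup product pairing with a power of $[\omega]$. So the $L^2$ norm on
$H^q(X,\Omega^p)$ is independent of $\phi$. Finally,
$F_{T_p}=\int_X\tilde T_p$ because $m=0$.
\end{proof}

\begin{prop}\label{indep}
We have $T_{n-p}=(-1)^{n+1}T_p$, and the polynomials $T_p$ with
$0\le p<n/2$ are linearly independent.
\end{prop}
\begin{proof}
The function $f(x)=\frac x2\coth\frac x2$ is even. Its even Taylor
coefficients are nonzero, since the Bernoulli numbers of even index are
nonzero. The $i$-th factor in \eqref{Tp} equals
$(1+y)f(x_i)+(1-y)\frac{x_i}2$. Hence
\[
\sum_pT_p\,y^p=\sum_{j=0}^n(1+y)^{n-j}(1-y)^jQ_j,\qquad
Q_j=\Bigg[\sum_{|S|=j}\prod_{i\in S}\frac{x_i}2
\prod_{i\notin S}f(x_i)\Bigg]_{n+1}.
\]
If $n+1-j$ is odd, then $Q_j=0$. Replacing $y$ by $1/y$ therefore gives
the symmetry.

If $n+1-j$ is even, then $j<n$, and the monomial
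$x_1\cdots x_jx_{j+1}^{n+1-j}$ occurs in $Q_j$. Every monomial of $Q_j$
has exactly $j$ odd exponents, so these $\lceil n/2\rceil$ polynomials
are independent. The products $(1+y)^{n-j}(1-y)^j$ form a basis of the
polynomials of degree at most $n$. Thus the $T_p$ span the same space as
the $Q_j$, which has dimension $\lceil n/2\rceil$. By the symmetry, the
$\lceil n/2\rceil$ polynomials $T_p$ with $p<n/2$ already span it.
\end{proof}

\subsection{H\"{o}lder norms, smoothing operators}
Fix a finite atlas and a subordinate partition of unity. For
$0<\alpha<2$, the norm $\|\cdot\|_\alpha$ of a tensor is obtained by
applying
\[
\sup_x|f(x)|+\sup_{x,\;0<|h|\le1}
\frac{|f(x+h)-2f(x)+f(x-h)|}{|h|^\alpha}
\]
to its localized components. It is nondecreasing in $\alpha$. For
$\alpha\ne1$ it is equivalent to the usual H\"{o}lder norm. We need two
standard facts.

\begin{prop}\label{holder}
Let $0<\alpha<2$.
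\begin{enumerate}
\item[\upshape(1)] Suppose that $\xi_1\ge1$, $\xi_{l+1}\ge2\xi_l$, and
$\|f_l\|_{C^j}\le\xi_l^{j-\alpha}$ for $j=0,2$. Then
$\|f_1+\dots+f_J\|_\alpha\le C$, with $C$ independent of $J$ and of the
$\xi_l$.
\item[\upshape(2)] Suppose that $\alpha\ne1$. For small $\sigma>0$ there
are linear operators $S_\sigma$ on $C^\infty(X,\mathbb{R})$, smooth in
$\sigma$, such that $S_\sigma\phi\to\phi$ in $C^\infty$ as $\sigma\to0$.
If $\|\phi\|_{C^{2+\alpha}}\le1$, then
\[
\|\partial_\sigma S_\sigma\phi\|_{C^0}\le C\sigma^{\alpha+1},\quad
\|\partial_\sigma S_\sigma\phi\|_{C^2}\le C\sigma^{\alpha-1},\quad
\|S_\sigma\phi\|_{C^4}\le C\sigma^{\alpha-2}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
(1) The supremum of the sum is at most $C\sum\xi_l^{-\alpha}$. Its second
difference is at most $C\sum\xi_l^{-\alpha}\min(1,\xi_l^2|h|^2)$. Split
this sum at $\xi_l=|h|^{-1}$. Each part is dominated by a geometric
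series with sum $O(|h|^\alpha)$.

(2) Take $\rho\in C_c^\infty(\mathbb{R}^{2n})$ with integral one and with
vanishing moments of orders $1,2,3$. Define $S_\sigma$ by convolving each
localized piece of $\phi$ with
$\rho_\sigma=\sigma^{-2n}\rho(\cdot/\sigma)$. We have
$\partial_\sigma\rho_\sigma=\sigma^{-1}\hat\rho_\sigma$, where
$\hat\rho=-\mathrm{div}(x\rho)$. Both $\hat\rho$ and the fourth
derivatives of $\rho$ have vanishing moments of orders $0$ to $3$. The
estimates follow by subtracting Taylor polynomials of $\phi$ and of its
derivatives.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}}
We treat both theorems together. Throughout this section, the map
$\mathbf{F}:\mathcal{K}\to\mathbb{R}^N$, the integer $r$ and the exponent
$\alpha_0$ are as in one of the following cases.
\begin{enumerate}
\item[(I)] $\mathbf{F}=(F_{P_1},\dots,F_{P_N})$, where the $P_i$ have a
common degree $d$ with $3\le d\le n+1$. Their restrictions to
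$(d-1)\times(d-1)$ matrices, placed in the upper left corner, are assumed
linearly independent. We put $r=d$ and $\alpha_0=2(d-1)/d$.
\item[(II)] $\mathbf{F}=M_k$ with $2\le k\le n$. We put $N=1$, $r=k+1$
and $\alpha_0=2(k-1)/(k+1)$.
\end{enumerate}
In both cases $3\le r\le n+1$ and $0<\alpha_0<2$. For matrices
$B_1,\dots,B_r$ define
\[
v(B_1,\dots,B_r)=
\begin{cases}
\big(P_i(B_1,\dots,B_r)\big)_{1\le i\le N}&\mbox{in case (I)},\\[3pt]
\sum_{j=1}^r c_k(B_1,\dots,\widehat{B_j},\dots,B_r)&\mbox{in case (II)}.
\end{cases}
\]
This vector is real if the $B_j$ are self-adjoint for a common Hermitian
metric.

Call row vectors $a_1,\dots,a_r\in\mathbb{C}^n$ a \emph{circuit} if their
sum is zero and any $r-1$ of them are linearly independent over
$\mathbb{C}$. We write $A_j=a_j^*a_j$. This is a Hermitian matrix of rank
one.

\begin{lem}\label{algebra}
As $(a_1,\dots,a_r)$ runs over all circuits, the vectors
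$v(A_1,\dots,A_r)$ span $\mathbb{R}^N$.
\end{lem}
\begin{proof}
In case (I), let $P$ be a nontrivial real combination of the $P_i$. We
must find a circuit with $P(A_1,\dots,A_d)\ne0$. The matrices $a^*a$ with
$a\in\mathbb{C}^{d-1}\subset\mathbb{C}^n$ span all $(d-1)\times(d-1)$
matrices over $\mathbb{C}$. By multilinearity, the continuous function
\[
(a_1,\dots,a_d)\longmapsto P(a_1^*a_1,\dots,a_d^*a_d)
\]
is not identically zero on $(\mathbb{C}^{d-1})^d$. So it is nonzero at a
point where any $d-1$ of the vectors are independent. These vectors
satisfy a relation $\sum t_ja_j=0$ with every $t_j\ne0$. The vectors
$t_ja_j$ form a circuit, and passing to them multiplies the value by
$\prod|t_j|^2$.

In case (II), for any $k$ vectors we have
\[
c_k(t_1A_1+\dots+t_kA_k)=t_1\cdots t_k\det(a_ia_j^*).
\]
Hence $c_k(A_1,\dots,A_k)=\det(a_ia_j^*)/k!$, which is positive for
independent vectors. So $v>0$ on every circuit. One circuit is
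$e_1,\dots,e_k,-(e_1+\dots+e_k)$.
\end{proof}

Take a coordinate ball $U$, a nonzero function
$0\le\chi\in C_c^\infty(U)$, and a circuit. We call these data a
\emph{packet}. For $s\in[-1,1]$, $\epsilon>0$ and $\xi\ge1$, its potential
is
\begin{equation}\label{wave}
\psi(s,\epsilon,\xi)=\epsilon\,\xi^{-2}\chi\sum_{j=1}^rC_j,\qquad
C_j=\cos\big(2\xi\,\mathrm{Re}(a_jz)+\delta_j\big),
\end{equation}
where $\delta_1=\arccos s$ and $\delta_2=\dots=\delta_r=0$. Clearly
\begin{equation}\label{size}
\|\ddb\psi\|_{C^j}\le C\epsilon\,\xi^j,\qquad j=0,1,2.
\end{equation}
Put
\[
\gamma_j=\sqrt{-1}\,(a_j\,dz)\wedge\overline{(a_j\,dz)},\qquad
\Gamma=\gamma_1\wedge\dots\wedge\gamma_{r-1}.
\]
Then $\gamma_j\wedge\gamma_j=0$. Since $\sum a_j=0$, the product of any
$r-1$ distinct $\gamma_j$ equals $\Gamma$.

For a K\"{a}hler metric $\omega'$ with matrix $H'$ on $U$, define
\begin{equation}\label{w}
w(\omega')=\int_U\chi^r\,v(H'^{-1}A_1,\dots,H'^{-1}A_r)\;
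\Gamma\wedge\omega'^{\,n+1-r}\in\mathbb{R}^N.
\end{equation}
Here $\Gamma\wedge\omega'^{\,n+1-r}$ is a positive volume form. No
derivative of $\omega'$ occurs in \eqref{w}, so $w$ is continuous for the
$C^0$ topology on metrics.

\begin{lem}\label{asymp}
Let $\mathcal{S}\subset\mathcal{K}$ be a set on which $\omega_\phi$ is
bounded in $C^2$ and bounded below by a positive multiple of $\omega$. As
$\epsilon\to0$ and $\epsilon\xi^2\to\infty$,
\[
\mathbf{F}\big(\phi+\psi(s,\epsilon,\xi)\big)-\mathbf{F}(\phi)
=(\epsilon\,\xi^{\alpha_0})^r\big(\kappa_1\,s\,w(\omega_\phi)+o(1)\big),
\]
uniformly in $\phi\in\mathcal{S}$ and $s\in[-1,1]$. The constant
$\kappa_1\ne0$ does not depend on the packet or on $\phi$.
\end{lem}
\begin{proof}
Put $\Lambda=\epsilon\xi^2$, and note that $\xi\to\infty$. For small
$\epsilon$, the path $\phi+t\psi$, $0\le t\le1$, lies in $\mathcal{K}$ by
\eqref{size}. Let $H_t$ and $\Theta_t$ be its metric and curvature, and
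put $B_j=H_0^{-1}A_j$. The integrands in \eqref{varF} and \eqref{varM}
vanish outside the support of $\chi$. On that support, differentiating
\eqref{wave} gives
\begin{align*}
\dot H_t&=-\epsilon\Big(\chi\sum_jC_jA_j+O(\xi^{-1})\Big),\\
\sqrt{-1}\,\bar\partial\partial H_t
&=-t\Lambda\Big(\chi\sum_jC_jA_j\gamma_j+O(\xi^{-1})\Big)+O(1).
\end{align*}
Also $H_t=H_0+O(\epsilon)$ and $\partial H_t=O(1+\epsilon\xi)$. The part of
the curvature which is quadratic in first derivatives is therefore
$O(1+\epsilon\Lambda)=o(\Lambda)$. It follows that
\begin{equation}\label{curv}
\begin{aligned}
H_t^{-1}\dot H_t&=-\epsilon\Big(\chi\sum_jC_jB_j+o(1)\Big),\\
\Theta_t&=-\frac{\Lambda}{2\pi}\Big(t\chi\sum_jC_jB_j\gamma_j+o(1)\Big),
\end{aligned}
\end{equation}
while $\omega_{\phi+t\psi}=\omega_\phi+o(1)$. All these errors are uniform
in the supremum norm.

We next average products of the $C_j$. Let $j_1,\dots,j_{r-1}$ be distinct
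indices, and let $j_0$ be any index. Let $\Phi$ be a form of top degree,
supported in $\mathrm{supp}\,\chi$ and bounded in $C^1$. We claim that
\begin{equation}\label{average}
\int_UC_{j_0}C_{j_1}\cdots C_{j_{r-1}}\Phi=O(\xi^{-1})+
\begin{cases}
2^{1-r}s\int_U\Phi&\mbox{if }j_0\notin\{j_1,\dots,j_{r-1}\},\\
0&\mbox{otherwise.}
\end{cases}
\end{equation}
Expand the cosines into exponentials. A term of nonzero frequency
contributes $O(\xi^{-1})$, by integration by parts. In the first case the
frequencies are $\sum_j\pm a_j$. Such a sum vanishes only when all signs
agree, and these two terms add up to $2^{1-r}\cos\delta_1$. In the second
case each frequency is a combination of the independent vectors
$a_{j_1},\dots,a_{j_{r-1}}$. Because $r\ge3$, at least one coefficient is
$\pm1$, so the frequency is nonzero. This proves \eqref{average}.

Consider case (I). Substitute \eqref{curv} into the first integral of
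\eqref{varF}, and expand by multilinearity. Since
$\gamma_j\wedge\gamma_j=0$, the $d-1$ curvature factors must have distinct
indices. By \eqref{average}, only the $d!$ terms in which all $d$ indices
are distinct survive in the limit. The second integral of \eqref{varF} is
$O(\epsilon\xi^{-2}\Lambda^d)=O(\epsilon^2\Lambda^{d-1})$. Hence
\[
\frac{d}{dt}\mathbf{F}=\epsilon\Lambda^{d-1}\left(
\frac{2(-1)^{d+1}d!}{(4\pi)^d}\;d\,t^{d-1}\,s\,w(\omega_\phi)+o(1)\right).
\]
Now integrate over $t$ and use
$\epsilon\Lambda^{d-1}=(\epsilon\xi^{\alpha_0})^d$.

In case (II), substitute \eqref{wave} and \eqref{curv} into \eqref{varM}.
The term containing $\mu_{c_k}$ is $O(\epsilon\xi^{-2})$. For each index
$j_0$ coming from $\psi$, the $k!$ orderings of the other indices survive.
Hence
\[
\frac{d}{dt}M_k=\epsilon\xi^{-2}\Lambda^k\left(
\frac{(-1)^{k+1}k!}{(4\pi)^kV}\;t^k\,s\,w(\omega_\phi)+o(1)\right).
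\]
Integrate over $t$ and use
$\epsilon\xi^{-2}\Lambda^k=(\epsilon\xi^{\alpha_0})^{k+1}$.
\end{proof}

\begin{rem}
The second case of \eqref{average} fails for $r=2$, because $C_j^2$ has
positive mean. The sign of the leading term can then no longer be chosen.
The value $r=2$ corresponds to the torsion of a curve, to the K-energy
$M_1$, and to $E_1$. These are the functionals for which lower bounds on
the whole class were recalled in the introduction.
\end{rem}

\begin{lem}\label{packets}
There are $N$ packets with disjoint balls whose vectors
$w_1(\omega),\dots,w_N(\omega)$ form a basis of $\mathbb{R}^N$.
\end{lem}
\begin{proof}
By Lemma \ref{algebra}, we can choose $N$ circuits whose vectors
$v(A_1,\dots,A_r)$ form a basis. Place them at $N$ distinct points of $X$,
using coordinates in which the matrix of $\omega$ is the identity at the
centre. As the support of $\chi$ shrinks to the centre,
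\[
\Big(\int_U\chi^r\,\Gamma\wedge\omega^{n+1-r}\Big)^{-1}w(\omega)
\longrightarrow v(A_1,\dots,A_r).
\]
So any sufficiently small supports will do.
\end{proof}

\begin{lem}\label{onto}
For every $\eta>0$, we have
$\mathbf{F}(\mathcal{U}_{\alpha_0}(\eta))=\mathbb{R}^N$.
\end{lem}
\begin{proof}
Let $\psi_1,\dots,\psi_N$ be the potentials of the packets in Lemma
\ref{packets}. Choose linear coordinates on $\mathbb{R}^N$ in which
$\kappa_1w_1(\omega),\dots,\kappa_1w_N(\omega)$ is the standard basis. Let
$|\cdot|$ be the maximum norm, and let $Q=[-1,1]^N$. By continuity of the
$w_i$, we may decrease $\eta$ so that
$\|\omega_\phi-\omega\|_{\alpha_0}<\eta$ implies
\begin{equation}\label{close}
\omega_\phi\ge\frac12\,\omega,\qquad
\Big|\kappa_1\sum_is_iw_i(\omega_\phi)-s\Big|\le\frac14
\quad\mbox{for all }s\in Q.
\end{equation}

For $b>0$, $s\in Q$, and a sequence with $\xi_1\ge1$ and
$\xi_{l+1}\ge2\xi_l$, put
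\[
\phi_J(s)=\sum_{l=1}^J\sum_{i=1}^N
\psi_i\big(s_i,\;b\,\xi_l^{-\alpha_0},\;\xi_l\big),\qquad\phi_0(s)=0.
\]
By \eqref{size} and Proposition \ref{holder}.(1), we have
$\|\ddb\phi_J(s)\|_{\alpha_0}\le Cb$. The constant $C$ is independent of
$J$, of $s$ and of the sequence. Fix $b$ with $Cb<\eta$. Then every
$\phi_J(s)$ lies in $\mathcal{U}_{\alpha_0}(\eta)$ and satisfies
\eqref{close}, however the sequence is chosen.

We choose the sequence inductively. Once $\xi_1,\dots,\xi_{J-1}$ are fixed,
the set $\mathcal{S}=\{\phi_{J-1}(s);s\in Q\}$ satisfies the hypotheses of
Lemma \ref{asymp}. For $\epsilon=b\xi^{-\alpha_0}$ and $\xi\to\infty$, we
have $\epsilon\to0$, $\epsilon\xi^2\to\infty$ and
$(\epsilon\xi^{\alpha_0})^r=b^r$. The increments of $\mathbf{F}$ caused by
the $N$ packets add up, since the supports are disjoint and the integrands
in \eqref{varF} and \eqref{varM} are local. By Lemma \ref{asymp} and
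\eqref{close}, a large enough $\xi_J$ gives
\[
\big|\mathbf{F}(\phi_J(s))-\mathbf{F}(\phi_{J-1}(s))-b^rs\big|
\le\frac{b^r}2\qquad\mbox{for all }s\in Q.
\]

Summing these inequalities, we see that the continuous map
\[
G_J(s)=\frac{\mathbf{F}(\phi_J(s))}{Jb^r}
\]
satisfies $|G_J(s)-s|\le\frac12$ on $Q$. If $|y|\le\frac12$, then
$s\mapsto s-G_J(s)+y$ maps $Q$ into itself. By Brouwer's theorem it has a
fixed point, at which $G_J(s)=y$. So
$\mathbf{F}(\mathcal{U}_{\alpha_0}(\eta))$ contains every vector of norm at
most $Jb^r/2$. This holds for all $J$, which proves the lemma.
\end{proof}

\begin{lem}\label{signs}
Suppose that $N=1$. For every $\alpha\in(0,2)$ and $\eta>0$, the functional
$\mathbf{F}$ takes both signs on $\mathcal{U}_\alpha(\eta)$.
\end{lem}
\begin{proof}
Take a packet with $w(\omega)\ne0$. Choose $\beta\in(\alpha,2)$ and put
$\epsilon=\xi^{-\beta}$. By \eqref{size} and Proposition \ref{holder}.(1),
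$\|\ddb\psi\|_\alpha\le C\xi^{\alpha-\beta}$, which tends to zero. Now apply
Lemma \ref{asymp} with $\phi=0$ and $s=\pm1$.
\end{proof}

\begin{lem}\label{bound}
If $\alpha_0<\alpha<2$, then $\mathbf{F}$ is bounded on
$\mathcal{B}_\alpha(A)$.
\end{lem}
\begin{proof}
After decreasing $\alpha$ slightly, we may assume that $\alpha\ne1$. The
constants below may depend on $A$, but not on
$\phi\in\mathcal{B}_\alpha(A)$. Normalize $\phi$ by
$\int_X\phi\,\omega^n=0$. The Schauder estimate for
$\Delta_\omega\phi=\mathrm{tr}_\omega\omega_\phi-n$ gives
$\|\phi\|_{C^{2+\alpha}}\le C$.

Put $\phi_\sigma=S_\sigma\phi$. By Proposition \ref{holder}.(2),
$\|\phi_\sigma-\phi\|_{C^2}\le C\sigma^\alpha$. So there is
$\sigma_0\in(0,1)$, independent of $\phi$, such that
$\omega_{\phi_\sigma}\ge(2A)^{-1}\omega$ for $\sigma\le\sigma_0$. By
interpolation,
\[
\|\phi_\sigma\|_{C^3}^2\le C\|\phi_\sigma\|_{C^2}\|\phi_\sigma\|_{C^4}
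\le C\sigma^{\alpha-2}.
\]
Along the path $\phi_\sigma$ we therefore have
\[
|\Theta|\le C\sigma^{\alpha-2},\qquad
|H^{-1}\partial_\sigma H|\le C\sigma^{\alpha-1},\qquad
|\partial_\sigma\phi_\sigma|\le C\sigma^{\alpha+1}.
\]
In case (I), formula \eqref{varF} gives
\[
\Big|\frac{d}{d\sigma}\mathbf{F}(\phi_\sigma)\Big|
\le C\big(\sigma^{\alpha-1+(d-1)(\alpha-2)}
+\sigma^{\alpha+1+d(\alpha-2)}\big)
\le C\sigma^{r(\alpha-\alpha_0)-1}.
\]
In case (II), formula \eqref{varM} gives the bound
$C\sigma^{\alpha+1+k(\alpha-2)}$, which again equals
$C\sigma^{r(\alpha-\alpha_0)-1}$. This is integrable at $0$, so
\[
|\mathbf{F}(\phi)-\mathbf{F}(\phi_{\sigma_0})|\le C.
\]
Finally, the segment from $0$ to $\phi_{\sigma_0}$ is bounded in $C^4$, and
its metrics are uniformly positive. Integrating \eqref{varF} or
\eqref{varM} along it gives $|\mathbf{F}(\phi_{\sigma_0})|\le C$.
\end{proof}

\begin{rem}
The metrics constructed in Lemmas \ref{onto} and \ref{signs} are smooth, but
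their curvature is large. We make no claim about the extremal problem under
a curvature constraint, or about uniqueness of critical points.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\mathbf{F}=(F_{T_p})_{0\le p<n/2}$. Here $d=n+1\ge3$ and $d-1=n$. By
Proposition \ref{indep} we are in case (I), with $\alpha_0=2n/(n+1)$. By
Corollary \ref{torsion}, the vector of torsions is a constant vector plus
$\kappa\mathbf{F}$.

If $\alpha\le\alpha_0$, then $\mathcal{U}_\alpha(\eta)$ contains
$\mathcal{U}_{\alpha_0}(\eta)$, so (1) follows from Lemma \ref{onto}. Part
(2) follows from Lemma \ref{bound} and Serre duality. If $p\ne n/2$, then
$T_p\ne0$ by Proposition \ref{indep}. So (3) is Lemma \ref{signs}, applied to
the single functional $F_{T_p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The functional $M_k$ is case (II). The functional $E_k$ is a nonzero multiple
of $F_P$ with $P=c_1^{k+1}$. This polynomial has degree $d=k+1\ge3$ and does
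not vanish identically on $k\times k$ matrices. So it falls under case (I),
with $N=1$ and $\alpha_0=2k/(k+1)$. The three assertions now follow from
Lemmas \ref{onto}, \ref{bound} and \ref{signs}.
\end{proof}

\end{document}
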